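# Garden of Eden states and a consistent paradisical cluster approximation for the Nagel–Schreckenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schadschneider and Schreckenberg found numerically that a proposed combination of the 2-cluster approximation with paradisical mean-field theory violates the Kolmogorov conditions. We characterize the Garden of Eden states of all orders for every maximum velocity $V$, and prove that removing them with one normalization factor leaves only solutions without flow. We then construct a consistent combination and prove that it has a non-degenerate solution at every density. At low density its error in the flow is asymptotically at most $p/\binom{V+1}{3}$ times that of the 2-cluster approximation, where $p$ is the braking probability.

&nbsp;

In a comment [1], Schadschneider and Schreckenberg examined a theory of Huang and Lin [2] for the Nagel–Schreckenberg traffic model [3]. That theory combines the 2-cluster approximation [4, 5] with the elimination of Garden of Eden (GoE) states, which is the basis of paradisical mean-field theory [6]. They found numerically that it is inconsistent and suspected that it has no solution at some densities. They mentioned state-dependent normalizations as a possible remedy, and expected that a consistent combination, if there is one, would improve on the 2-cluster results. The GoE states had been listed in [6] for maximum velocities 1 and 2, the second list being checked by simulation on clusters of up to ten cells. We know of no classification for higher velocities. The recent car-oriented theory of [7] excludes GoE states for maximum velocity 1.

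Here we characterize the GoE states for every maximum velocity (Theorem 1) and prove the inconsistency at every density (Theorem 2). We then show that a consistent combination exists (Theorem 3) and that it gives the expected improvement at low density (Theorem 4).

Throughout, $V\ge2$, $0<p<1$ and $q=1-p$. Cars are numbered in the driving direction, from left to right. Car $j$ has position $x_j$, velocity $v_j\in\{0,\dots,V\}$ and gap $d_j=x_{j+1}-x_j-1$. Put
$$w_j=\min(v_j+1,V),\qquad m_j=\min(w_j,d_j).$$
In one step each car independently takes the velocity $v_j'=m_j$ with probability $q$, or $v_j'=(m_j-1)_+$ with probability $p$, and advances by $v_j'$ cells. Primes refer to the state after this step. We record configurations after the motion, which is the update order preferred in [1]. An empty cell is written $\bullet$.

The 2-cluster approximation uses the Markov measure
$$\mu_P(\tau_1,\dots,\tau_n)=P_{\tau_1}\prod_{i<n}\frac{P_{\tau_i\tau_{i+1}}}{P_{\tau_i}},\tag{1}$$
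whose pair probabilities have to obey the Kolmogorov conditions [8]
$$\sum_{\tau'}P_{\tau\tau'}=P_\tau=\sum_{\tau'}P_{\tau'\tau}.\tag{2}$$

We first determine what has to be eliminated. A configuration is a GoE state of order $k$ if it has a possible history of $k-1$ steps but none of $k$ steps. Let $\Omega$ be the set of configurations on the infinite road that are not GoE states of any order. Every stationary state is concentrated on $\Omega$. A word of consecutive cells is *allowed* if it occurs in $\Omega$, and *forbidden* otherwise.

Let $T(n)=n(n+1)/2$ for $n\ge0$, $T(n)=0$ for $n<0$, and $D=T(V)$. Define
$$X_j=x_j-j,\qquad E_j=X_j-T(v_j),\qquad F_j=\min_{i\ge j}E_i .$$
Thus $d_j=X_{j+1}-X_j$, and $E_j$ is where car $j$ would have started had it accelerated freely from rest. Call car $j$ a *head* if $E_j=F_j$. A head together with the cars behind it, up to but excluding the next head, is a *platoon*. A platoon is *admissible* if it belongs to $\Omega$ when placed alone on the road.

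**Theorem 1.**

(i) *A configuration with a history of $V$ steps can be reached in $V$ steps from a state with all cars at rest, and hence lies in $\Omega$. GoE states of order $V$ exist.*

(ii) *A configuration lies in $\Omega$ if and only if $d_j\ge v_{j+1}$ for all $j$ and every platoon is admissible.*

(iii) *$\Omega$ is defined by finitely many forbidden words. Each begins and ends with a car and contains at most $V$ cars and $D-1$ empty cells. The longest forbidden word whose proper subwords are all allowed has exactly $(V^2+3V-2)/2$ cells.*

*Proof.* Count time backwards. A history consists of velocities $u_j(k)\in\{0,\dots,V\}$ with $u_j(0)=v_j$, and positions $X_j(k+1)=X_j(k)-u_j(k)$. Put
$$s_j(k)=X_{j+1}(k+1)-X_j(k).$$
The gap at time $k+1$ is $s_j(k)+u_j(k)$. The step from time $k+1$ to time $k$ is therefore possible exactly when, for all $j$,

- (a) $s_j(k)\ge0$;
- (b) $u_j(k+1)\ge u_j(k)-1$;
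- (c) $u_j(k+1)>u_j(k)$ only if $s_j(k)\le1$ or $u_j(k)=V-1$.

We will use that $s_j(k+1)=s_j(k)+u_j(k)-u_{j+1}(k+1)$.

Given a history of $V$ steps, set $\tilde u_j(k)=\min(u_j(k),V-k)$ for $k\le V$, and $\tilde u_j(k)=0$ for $k>V$. This preserves (b). By (b), a car whose velocity has been reduced once is reduced at all later times up to $V$.

To check (a), suppose that $k<V$ and that car $j$ is not reduced before time $k$. Then $\tilde s_j(k)\ge s_j(k)\ge0$. In all other cases $\tilde u_j(k-1)\ge\tilde u_{j+1}(k)$, so $\tilde s_j(k)\ge\tilde s_j(k-1)$.

To check (c), suppose that $\tilde u_j(k+1)>\tilde u_j(k)$. Then $u_j(k)\le V-k-2$ and $u_j(k+1)>u_j(k)$, so $s_j(k)\le1$. Now $s_j(k+1)\ge0$ gives $u_{j+1}(k+1)\le V-k-1$. Neither car has been reduced up to time $k$, and so $\tilde s_j(k)=s_j(k)\le1$.

This proves the first assertion of (i). The new history is infinite and never uses the last alternative in (c). From now on we consider only such histories.

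Let $g(r)=\max\{n:T(n)\le r\}$ and $\psi(r)=r-g(r)$ for integers $r\ge0$. Both functions are non-decreasing, $\psi(T(n))=T(n-1)$, and $u\le g(r)$ implies $g(r-u)\ge u-1$.

*Claim.* In a configuration of $\Omega$, take a block of consecutive cars whose front car has strictly the smallest value of $E$, and call this value $F$. Then the block, alone on the road, has an infinite history in which
$$u_j(k)\le g\bigl(X_j(k)-F\bigr)\quad\text{for all }j,k.\tag{3}$$
By (b) and (3), the front car then has $u(k)=(v-k)_+$.

To prove the claim, start from a history of the whole configuration and write $r_j(k)=X_j(k)-F$. Let $k_j\ge1$ be the first time at which $T(u_j(k))>r_j(k)$, possibly infinite. By (b), $r_j(k)-T(u_j(k))$ is non-increasing, so this inequality persists after $k_j$. Keep the old velocities before $k_j$, and use $\tilde u_j(k)=g(\tilde r_j(k))$ from $k_j$ on.

Conditions (3) and (b) then hold. Iterating $\psi$ gives $\tilde r_j(k_j+i)\le T(u_j(k_j)-i)$, so $\tilde u_j\le u_j$ by (b). Hence (a) holds for $k\le k_j$. It then propagates to later times, because
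$$\tilde r_j(k+1)=\psi(\tilde r_j(k))\le\psi(\tilde r_{j+1}(k+1))\le\tilde r_{j+1}(k+2).\tag{4}$$
Finally, $\tilde u_j(k+1)>\tilde u_j(k)$ can occur only for $k<k_j$, and then $s_j(k)\le1$. Since $s_j(k+1)\ge0$,
$$u_{j+1}(k+1)\le u_j(k)+1\le\tilde u_j(k+1)\le g(r_j(k+1))\le g(r_{j+1}(k+1)).$$
So $k+1<k_{j+1}$, and $\tilde s_j(k)=s_j(k)\le1$. This proves the claim.

The conditions in (ii) are necessary by the claim and by (a) at $k=0$. Conversely, give each platoon a history satisfying (3). For a head $j$, condition (c) is empty. Condition (a) holds at $k=0$ by assumption. It propagates by (4), with $r$ measured from $F_j\le F_{j+1}$. This proves (ii).

For the second assertion of (i), put a stopped car at gap $D-1$ behind a car of velocity $V$. Let the front car have $u(k)=(V-k)_+$. As long as the follower rests, $s(k)=T(V-k-1)-1$, so there is a history of $V-1$ steps. In an infinite history the claim lets us assume the same motion of the front car, and the follower must move at some time. Its first increase of velocity requires $s(k)\le1$. This forces $s(k+1)=-1$, which is impossible.

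For (iii), consider an admissible platoon with head velocity $v$ and a history satisfying (3). For the car $i\ge1$ places behind the head, iterating (a) gives
$$1\le E-F\le r(1)\le T(v-i-1).$$
Thus $i\le v-2$, and an admissible platoon has at most $V-1$ cars. Any platoon contains at most $D-1$ empty cells, because $F<X_j\le F+D$ for the cars behind its head. It therefore suffices to forbid the pairs with $d_j<v_{j+1}$ and the non-admissible platoons with at most $V$ cars. By the claim, these words are forbidden wherever they occur. Their length is at most $D+V-1=(V^2+3V-2)/2$.

For $V=2$ this length is attained by $(0,\bullet,\bullet,2)$. For $V\ge3$, take

- a car of velocity $V$ at $X=D$;
- a car of velocity 1 at $X=V-1$;
- stopped cars at $X=V-3,V-4,\dots,1$ (none if $V=3$);
- one further stopped car at $X=1$.

This platoon has $V$ cars, so it is forbidden, and it has $D-1$ empty cells. Without its front car it is allowed by (ii), since then every car is a head. Without its last car it has the following history: the front car has $X(k)=T(V-k)$, and the car $i$ places behind it has $X(k)=(V-i-k)_+$ for $k\ge1$. Conditions (a)–(c) hold, the only velocity increases occurring at $k=0$ with $s=1$. ∎

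For $V=2$, the only forbidden word needed besides those with $d_j<v_{j+1}$ is $(0,\bullet,\bullet,2)$. This proves that the list in [6] is complete. For $V=3$ the additional words are
$$(0,\bullet^2,2),\quad(0,\bullet^3,3),\quad(0,\bullet^4,3),\quad(0,\bullet^5,3),\quad(1,\bullet^3,3),\quad(0,\bullet,1,\bullet^4,3).$$

Two consequences will be used repeatedly. By (iii), enlarging any gap to at least $D$ never leads out of $\Omega$. Also, if all the inequalities $d_j\ge v_{j+1}$ hold, then $E_i=X_i-v_i-T(v_i-1)$ gives
$$E_i-E_j\ge d_j-v_{j+1}\ge0\qquad\text{whenever }i>j\text{ and }v_i\le v_j+1.\tag{5}$$
So a car is a head if no car ahead of it is faster by more than one.

We now turn to the inconsistency. The equations in the original update order are described but not displayed in [1], so we state them. The transition probabilities for cells 0 and 1 are determined by the content $W$ of the cells $-V,\dots,R$, for any fixed $R\ge3$. Discarding the forbidden windows and introducing one normalization factor $\mathcal N>0$ gives
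$$P_{\tau\tau'}=\mathcal N\sum_{W\text{ allowed}}\mu_P(W)\,\mathrm{Prob}(W\to\tau\tau').\tag{6}$$

**Theorem 2.** *Every solution of (6) that satisfies (2) has zero flow.*

*Proof.* By (6), a moving car always has an empty cell behind it. A car that arrives with velocity $V$ comes from a pattern $(v,\bullet^V)$ with $v\ge V-1\ge1$. Let $G_n$ be the total $\mu_P$-probability of the allowed words that consist of such a pattern followed by $n$ further cells. Then
$$\sum_\tau P_{V\tau}=\mathcal NqG_R,\qquad\sum_\tau P_{\tau V}=\mathcal NqG_{R-1}.$$
In the second sum the additional cell on the left is necessarily empty, so it does not affect whether the window is allowed.

Suppose that $P_V>0$. Then $P_{\bullet\bullet}$, $P_{\bullet V}$, $P_{v\bullet}$ and $P_{\bullet v}$ are positive for some $v\ge V-1$. Hence the word $(v,\bullet^{V+R-3},v,\bullet,V)$ has positive probability. It is forbidden, but by (5) it becomes allowed when its last cell is deleted. So $G_R<G_{R-1}$, contradicting (2). Thus $P_V=0$.

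Now suppose that $P_{v\bullet}>0$ for some velocity $v$.

If $P_{\bullet\bullet}>0$, there is a window of positive probability containing only one compact block of cars, led by a car of velocity $v$. It is allowed by (5). The leading car can accelerate, so $P_{\min(v+1,V)\,\bullet}>0$. Repeating this gives $P_V>0$, a contradiction.

If $P_{\bullet\bullet}=0$, only the velocities 0 and 1 occur, and no window is discarded. A car with gap 1 and its leader can both stay put, so $P_{0\bullet}$ and $P_{\bullet0}$ are positive. By (1), $(\bullet,0,\bullet)$ has positive probability. If this car moves while its follower stays, a pair $(\bullet,\bullet)$ is created, again a contradiction.

So every $P_{v\bullet}$ vanishes. By (2) every $P_{\bullet v}$ vanishes too, and no car moves. ∎

The failure arises because windows in different positions discard different configurations. The remedy is to remove the GoE states from a single translation-invariant measure, and then to adjust its weights until it has the required pair probabilities. This implements the state-dependent normalization suggested in [1]. It also extends the maximum-entropy interpretation of (1) [8, 9] to the set $\Omega$.

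On $\Omega$, the conditions (2) express all pair probabilities through the $2V+2$ numbers $P_v$ and $P_{v0}$. Let $K$ be the compact convex set of values that these numbers take for translation-invariant measures on $\Omega$. Assign

- a weight $\alpha_v>0$ to each car of velocity $v$;
- a further factor $\beta_v>0$ if its gap is zero;
- a weight $z>0$ to each empty cell;
- weight zero to forbidden words.

By Theorem 1 this defines a finite transfer matrix on the allowed words of length $\ell=D+V$. It is irreducible and aperiodic, because any two allowed words can be joined by $D$ or more empty cells. We rescale the weights so that its largest eigenvalue is 1. Then $z<1$ and $y:=\alpha_0\beta_0<1$. In the associated stationary Markov measure $\mu$, the probability of a long allowed word is the product of its weights, times two factors that depend only on its first and last $\ell$ cells.

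The weights correspond one-to-one and continuously to the interior points of $K$. This is a standard property of exponential families of Markov chains [10, 11], and we recall the reason. Before rescaling, set $z=1$ and let $\lambda$ be the largest eigenvalue. As a function of $\theta=(\ln\alpha_v,\ln\beta_v)$, $\ln\lambda$ is analytic with gradient $(P_v,P_{v0})$. It is strictly convex, because the empty road and the periodic arrangements of isolated blocks $(v)$ and $(v,0)$ give affinely independent points of $K$. Moreover $\ln\lambda\ge\theta\cdot\tilde P$ for all $\tilde P\in K$. So for interior $P$, the function $\ln\lambda-\theta\cdot P$ tends to infinity with $|\theta|$ and has a unique minimum.

For interior $P$, let $\Phi(P)$ be the pair probabilities obtained by applying one exact time step to $\mu$. The *paradisical 2-cluster approximation* is the system
$$P=\Phi(P),\qquad\sum_vP_v=\rho.\tag{7}$$
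The updated measure is translation invariant, is concentrated on $\Omega$ and has density $\rho$. So (2), the conservation of cars and the absence of all GoE states hold by construction. If only the words with a moving car directly ahead of another car are forbidden, (7) is the ordinary 2-cluster approximation.

Consistency alone does not give a useful solution, since a mixture of the empty road and the full jam is stationary at every density. We call a solution *non-degenerate* if all its weights are positive and finite. Then every allowed word has positive probability, and the flow is positive.

**Theorem 3.** *For all $V\ge2$, $0<p<1$ and $0<\rho<1$, the system (7) has a non-degenerate solution.*

We begin with some properties of $\mu$. Let $\Pr$ and $\langle\cdot\rangle$ denote probabilities and averages per car, and put
$$a=1-z,\qquad b=\Pr(d_j=0),\qquad A=\Pr(v_j=0,\ d_j\ge1)=P_{0\bullet}/\rho .$$
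Condition on all velocities, on all other gaps and on $d_j\ge1$. Then $d_j$ has probabilities proportional to $z^d$ on its allowed values, and these include all $d\ge D$. So for every event $B$ that does not involve $d_j$, and every $k\ge1$,
$$\Pr(B,\,d_j=k)\le az^{-D}\Pr(B,\,d_j>D),\qquad\Pr(B,\,d_j>D)\ge z^D\Pr(B,\,d_j\ge1).\tag{8}$$
In the same way, the mean non-zero gap satisfies
$$\frac{z^D}{a}\le\frac{1-\rho}{\rho(1-b)}\le D+\frac1a.\tag{9}$$

A stopped car with a gap larger than $D$ is a head. Adding another stopped car directly in front of it leaves all other platoons unchanged and multiplies the weight by $y$. Using (8) and summing over the length of the jam, we obtain
$$\Pr(d_j=0,\ d_{j+1}\ge1)\ge yz^DA,\qquad\Pr(v_j=0,\ d_j=0)\le\frac{yz^{-D}A}{1-y}.\tag{10}$$

**Lemma.** *There are constants $a_0,C>0$, depending only on $V$ and $p$, with the following property. If $a\le a_0$, $b'\ge b$ and $P'_{\bullet0}\le2P_{\bullet0}$, then $b\le CaA$.*

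*Proof.* A zero gap opens with probability at least $q$ if the leader has room. A gap can close only if $1\le d_j\le V$ and $v'_{j+1}=0$, and the latter event does not involve $d_j$. Hence $b'\ge b$ and (8) give
$$q\Pr(d_j=0,\ d_{j+1}\ge1)\le Ca\Pr(d_j>D,\ v'_{j+1}=0)\le CaP'_{\bullet0}/\rho\le2CaA.$$
The last step uses $P_{\bullet0}\le P_{0\bullet}$, which follows from (2). By the first inequality in (10), $y=O(a)$. If $d_j=d_{j+1}=0$, then car $j+1$ is stopped and has zero gap. By the second inequality in (10), this has probability $O(aA)$. Adding the two contributions to $b$ proves the lemma. ∎

*Proof of Theorem 3.* Let $K_\rho$ be the part of $K$ with density $\rho$. Choose $P^0\in K_\rho$ in the interior of $K$, and let $b^0\in(0,1)$ be its value of $b$. For $0<\varepsilon\le1/2$, the set $(1-\varepsilon)K_\rho+\varepsilon P^0$ is compact, convex and contained in the interior of $K$. Brouwer's theorem gives a point of this set with
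$$P=(1-\varepsilon)\Phi(P)+\varepsilon P^0.\tag{11}$$
It suffices to show that its weights stay away from 0 and $\infty$ as $\varepsilon\to0$. A convergent subsequence then gives the solution. Below, $c$ and $C$ are positive constants independent of $\varepsilon$. By (11), each pair probability is at least half of its value after one step.

*First, $z$ stays away from 1.* If $b\ge b^0$, then (11) gives $b'\ge b$. For small $a$ the lemma then gives $b\le Ca<b^0$, a contradiction. So small $a$ implies $b<b^0$, and the left inequality in (9) bounds $a$ from below. Thus $a\ge c$. The right inequality in (9) now gives $1-b\ge c$.

*Second, $z$ stays away from 0.* Otherwise take a limit of the measures $\mu$ along a sequence with $\varepsilon\to0$ and $z\to0$. In the limit the gaps are at most $D$, and the pair probabilities are unchanged by one step. Almost surely, no gap $d_j\ge2$ can be reduced by one without leaving $\Omega$, since before the limit this event has probability at most $z$.

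Let $m\ge1$ be the largest value that $m_j$ takes with positive probability. By stationarity, $m$ is also the largest velocity present, and
$$\Pr(v_j=m)=q\Pr(m_j=m)>0.\tag{12}$$

Suppose that $m\ge2$ and $m_j=m$, so that $v_j\ge m-1$ and $d_j\ge m$. If $d_j>v_{j+1}$, then (5) shows that car $j$ is a head both before and after $d_j$ is reduced by one. The platoons do not change, so the reduction stays in $\Omega$. Hence almost surely $d_j=v_{j+1}$, which forces $v_{j+1}=m$. Thus $\Pr(m_j=m)\le\Pr(v_j=m)$, contradicting (12).

Suppose that $m=1$. By (5) every gap of at least 2 could be reduced, so $P_{\bullet\bullet}=0$. As in the proof of Theorem 2, $P_{\bullet0}$ and $P_{0\bullet}$ are positive. For words with velocities at most 1, only neighbouring cells constrain each other. So if $U_10W_1$ and $U_20W_2$ are such allowed words, with all four parts of length $\ell$, then
$$\mu(U_10W_1)\,\mu(U_20W_2)=\mu(U_10W_2)\,\mu(U_20W_1).$$
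This identity survives the limit and shows that $(\bullet,0,\bullet)$ has positive probability. As before, one step then creates a pair $(\bullet,\bullet)$, a contradiction.

*Third, the remaining weights are bounded above and below.* Since $c\le z\le1-c$, enlarging a non-zero gap to at least $\ell$ costs only a bounded factor, and $\mu(\bullet^\ell)\ge c$. Therefore an allowed word with $\ell$ empty cells added on each side has probability at least $c$ times its weight. Also, a compact block of cars between two non-zero gaps has probability comparable to its weight. Summing over block lengths gives, for $v\ge1$,
$$P_{v\bullet}\asymp\alpha_v,\qquad P_{v0}\asymp\frac{\alpha_0\alpha_v\beta_v}{1-y},\qquad P_{\bullet0}\asymp\frac{\alpha_0}{1-y},\qquad\frac{\alpha_0}{(1-y)^2}\le C.\tag{13}$$
Here $\asymp$ means equality up to factors between $c$ and $C$. The last bound holds because the density is at most 1.

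We now apply one time step to suitable isolated words, all of which are allowed by (5).

1. A fraction at least $c$ of the cars has a gap larger than $D$, and such a car can move and keep a non-zero gap. So $\alpha_v\ge c$ for some $v\ge1$.
2. An isolated car can accelerate, and in $(v,\bullet^v,v)$ the follower can brake to $v-1$. Hence $\alpha_v\ge c$ for all $v\ge1$.
3. Braking in $(1,\bullet,1)$ gives $P_{\bullet0}\ge c$. By (13), $1-y\ge c$ and $\alpha_0\ge c$.
4. The word $(v-1,\bullet^v,0)$ can become $(v,0)$. Hence $\beta_v\ge c$ for $v\ge1$.
5. The word $(1,0)$ can become $(0,0)$. Hence $P_{00}\ge c$, and (10) gives $y\ge c$.

The upper bounds follow from (13) and $y<1$. ∎

The same proof gives a non-degenerate solution of the ordinary 2-cluster equations. There every gap of at least 2 can be reduced, so only the case $m=1$ arises.

For $V=2$ the system (7) can be written out in a few lines. Let $f_v$ be the fraction of cars with velocity $v$, and $h_v$ the probability that such a car has zero gap. Let $\pi_v$ be the velocity distribution of the leader of a moving car with non-zero gap. A non-zero gap exceeds its smallest allowed non-zero value by $k$ with probability $az^k$. Put
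$$A=f_0(1-h_0),\qquad M=f_1(1-h_1)+f_2(1-h_2),\qquad Z=1-a\pi_2,\qquad\gamma=a(\pi_0+\pi_1).$$
The probabilities of not moving are $\sigma_0=h_0+p(1-h_0)$ and $\sigma_v=h_v+p\gamma(1-h_v)$ for $v=1,2$. With $\sum f_v=\sum\pi_v=1$, the equations are
$$\begin{aligned}
f_1&=\pi_1(M+A/Z)=qA+M(q\gamma+p-p\gamma),\\
f_2&=\pi_2(M+zA/Z)=qM(1-\gamma),\\
f_0h_0&=\sigma_0(f_0h_0+f_1h_1+f_2h_2),\\
f_1h_1&=qa(M+A/Z)(\pi_0\sigma_0+\pi_1\sigma_1),\\
f_2h_2&=qaM(z\pi_0\sigma_0+z\pi_1\sigma_1+\pi_2\sigma_2),\\
(1-\rho)/\rho&=(M+A)/a+\pi_2(M+2zA/Z).
\end{aligned}$$

We next compare the two approximations with the model itself. Let $J_{\rm P}$ and $J_2$ be the flows of any non-degenerate solutions of the paradisical and the ordinary 2-cluster equations at density $\rho$. Let $J$ be the exact stationary flow on any ring of density $\rho$ with at least two cars. Put $Q=\binom{V+1}{3}$.

**Theorem 4.** *Fix $V\ge2$ and $0<p<1$. As $\rho\to0$, uniformly in the choice of the solutions and of the ring,*
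$$J_{\rm P}=(V-p)\rho-\frac pq\rho^2+O(\rho^3),\qquad J_2=(V-p)\rho-\frac Qq\rho^2+O(\rho^3),\tag{14}$$
$$|J_{\rm P}-J|\le\Bigl(\frac pQ+O(\rho)\Bigr)|J_2-J|.\tag{15}$$

*Proof.* Put $\Psi(m)=T(V-m)/q$ for $1\le m\le V$, and $\Psi(0)=\Psi(1)+V-p$. The update rule gives
$$\Psi(m)=V-p+\langle\Psi(w_j')-v_j'\mid m_j=m\rangle.\tag{16}$$
The velocity distribution is stationary in both approximations. Their mean velocity $\bar v$ therefore satisfies
$$V-p-\bar v=\langle\Psi(m_j)-\Psi(w_j)\rangle.\tag{17}$$
Only cars with $d_j<w_j$ contribute to the right-hand side.

Relations (8)–(10) and the lemma hold for both approximations. By (9), $a=O(\rho)$. The lemma gives $b=O(\rho A)$, and then (9) gives $a=\rho+O(\rho^2)$. By (8), $\Pr(d_j\le D)=O(\rho)$, so (17) is $O(\rho)$. Since $V-p-\bar v\ge\Pr(m_j<V)$, we get
$$\Pr(v_j=V)=q+O(\rho),\qquad\Pr(v_j=V-1)=p+O(\rho).$$
In particular $A=O(\rho)$ and $b=O(\rho^2)$.

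With probability $1-O(\rho)$, we have $v_j,v_{j+1}\ge V-1$ and $d_{j-1},d_{j+1}>D$. By (8) and the bound on $b$, the remaining configurations contribute $O(\rho^2)$ to (17). On the main event, each allowed value $d_j=k$ with $1\le k<V$ has conditional probability $\rho+O(\rho^2)$ and contributes $\Psi(k)$.

In the ordinary approximation all these values are allowed, and $\sum_{k=1}^{V-1}\Psi(k)=Q/q$. In the paradisical approximation, (5) shows that $k$ is allowed exactly when $k\ge v_{j+1}$. This leaves only $k=v_{j+1}=V-1$, which contributes $p\Psi(V-1)=p/q$. This proves (14).

For (15) we need only a rough estimate of the exact flow, namely
$$0\le(V-p)\rho-J\le\tfrac32pq\rho^2+O(\rho^3).\tag{18}$$
The first inequality is immediate. For the second we use an exponential supermartingale.

For small real $s$, put $\Lambda_s=e^{-sV}(q+pe^s)$ and $H_s(V)=1$. Define $H_s(V-1),\dots,H_s(0)$ recursively by
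$$\Lambda_sH_s(m)=\langle e^{-sv_j'}H_s(w_j')\mid m_j=m\rangle .$$
This relation also holds for $m=V$. Comparison with (16) shows that $H_s(m)=1+s\Psi(m)+O(s^2)$. Let $\kappa=3\rho/5$ and
$$U_j=\exp\bigl(2\kappa j/\rho-3\kappa x_{j+1}+\kappa x_j\bigr)\,H_{3\kappa}(w_{j+1})\,H_{-\kappa}(w_j),$$
where positions are measured along the unrolled ring. Then $U_j$ is periodic in $j$.

The cars brake independently, so the conditional expectation of $U_j'$ given the present state is
$$\Lambda_{3\kappa}\Lambda_{-\kappa}\,U_j(1+e_{j+1})(1-\bar e_j),$$
where
$$1+e_j=\frac{H_{3\kappa}(m_j)}{H_{3\kappa}(w_j)},\qquad1-\bar e_j=\frac{H_{-\kappa}(m_j)}{H_{-\kappa}(w_j)}.$$
Both $e_j$ and $\bar e_j$ vanish unless $d_j<w_j$. In that case they are positive for small $\rho$, and
$$e_j/\bar e_j=3+O(\rho),\qquad U_j/U_{j-1}\ge e^{6/5}-O(\rho).$$
Since $e^{6/5}>3$, we have $U_{j-1}e_j\le U_j\bar e_j$ for every $j$ when $\rho$ is small.

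Summing around the ring shows that the expectation of $\sum_jU_j$ grows by at most the factor $\Lambda_{3\kappa}\Lambda_{-\kappa}$ per step. The gaps on a ring are bounded, so Jensen's inequality and the limit of long times give
$$-2\kappa J/\rho\le\ln(\Lambda_{3\kappa}\Lambda_{-\kappa})=-2\kappa(V-p)+5pq\kappa^2+O(\kappa^3).$$
No constant depends on the size of the ring. This proves (18).

For $0\le\delta\le\frac32pq$ we have $Q/q-\delta\ge\frac58$ and $\delta(1+p/Q)\le2p/q$. Hence
$$|\delta-p/q|\le\frac pQ\Bigl(\frac Qq-\delta\Bigr).$$
Together with (14) and (18), this gives (15). ∎

We close with some remarks on the earlier conclusions. The diagnosis of [1] is correct for every $V\ge2$ and at every density: a single normalization factor cannot work. Theorem 2 concerns the original update order. We have not analysed the additional weighting that Huang and Lin use in the other order.

The obstruction lies only in the normalization, and the improvement expected in [1] does occur at low density. For $V=5$ and $p=1/2$ the asymptotic error falls by a factor of at least 40. Enlarging the cluster would be an expensive way to remove all GoE states. By Theorem 1 it requires $(V^2+3V-2)/2$ cells, which is 19 for $V=5$. For $V\ge3$ some minimal forbidden words contain more than two cars, so factorizations over pairs of cars, as in [7], cannot remove them all either.

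We have not proved that the solution of (7) is unique, nor that it improves on the 2-cluster flow at all densities. These questions remain open.

## References

[1] Schadschneider A and Schreckenberg M 2002 Comment on 'Garden of Eden states in traffic model revisited', arXiv:cond-mat/0201214

[2] Huang D and Lin Y 2000 J. Phys. A **33**, L471

[3] Nagel K and Schreckenberg M 1992 J. Phys. I France **2**, 2221

[4] Schadschneider A and Schreckenberg M 1993 J. Phys. A **26**, L679

[5] Schreckenberg M, Schadschneider A, Nagel K and Ito N 1995 Phys. Rev. E **51**, 2939

[6] Schadschneider A and Schreckenberg M 1998 J. Phys. A **31**, L225

[7] Dai Y E, Schadschneider A and Schreckenberg M 2026 An improved car-oriented mean-field theory for stochastic traffic flow models, arXiv:2608.04731

[8] Gutowitz H A, Victor J D and Knight B W 1987 Physica D **28**, 18

[9] Fukś H 2013 Construction of local structure maps for cellular automata, arXiv:1304.8035

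[10] Csiszár I, Cover T M and Choi B-S 1987 IEEE Trans. Inf. Theory **33**, 788

[11] Nagaoka H 2005 The exponential family of Markov chains and its information geometry, Proc. 28th Symp. on Information Theory and its Applications
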